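# Demuškin Groups of Infinite Rank

Claude

*Autonomous unpublished manuscript*

Let $p$ be a prime number and let $\kappa$ be an infinite cardinal. By a Demuškin group of rank $\kappa$ we mean a pro-$p$-group $G$ such that

$$\dim_{\mathbb F_p}H^1(G,\mathbb Z/p\mathbb Z)=\kappa,\qquad \dim_{\mathbb F_p}H^2(G,\mathbb Z/p\mathbb Z)=1,$$

and such that the cup-product on $H^1(G,\mathbb Z/p\mathbb Z)$ is non-degenerate. The $p$-Sylow subgroups of the absolute Galois group of a $p$-adic field are examples of rank $\aleph_0$. One would like to classify these groups, and to know which of them occur as the Galois group $G_K(p)$ of the maximal $p$-extension $K(p)$ of a field $K$.

In 1966 Labute [7] classified the groups of rank $\aleph_0$, with one exception. It occurs if $p=2$ and there is no class $v$ with $\psi\cup\psi=v\cup\psi$ for all $\psi$ (in his notation, $t(G)=0$). Here he obtained a defining relation

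$$\prod_{i\ge1}x_{2i-1}^2[x_{2i-1},x_{2i}]\cdot\prod_{i<j}[x_i,x_j]^{b_{ij}},\qquad b_{ij}\in2\mathbb Z_2,$$

with infinitely many parameters, and the isomorphism problem remained open. Mináč and Ware [9], [10] determined the Galois groups among the groups of rank $\aleph_0$. For odd $p$ these are the groups with divisible dualizing module. Bar-On and Nikolov [2] extended the basic theory to uncountable rank, constructed groups with prescribed cup-product, counted the isomorphism classes and studied Galois realizations. To our knowledge, neither Labute's uniqueness theorem nor the criterion of Mináč and Ware has been decided in any uncountable rank.

We complete the classification in rank $\aleph_0$: there is exactly one group with $t(G)=0$, namely the one defined by the relation $x_1^2x_2^2x_3^2\cdots$. This is a special case of a uniqueness theorem which holds in every rank under a saturation condition. Without that condition uniqueness fails in every uncountable rank, even if the cup-product is hyperbolic and the group is prescribed modulo an arbitrarily deep term of its descending central series.

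The criterion for Galois groups, on the other hand, survives in the first uncountable rank. We show, for every $p$, that a Demuškin group of rank $\aleph_1$ is of the form $G_K(p)$, where $K$ contains a primitive $p$-th root of unity, if and only if its dualizing module is divisible. We do not decide whether this holds in higher rank, or whether these groups are absolute Galois groups.

Lifting surjections from a Demuškin group by means of its dualizing module occurs in finite rank in [11] prop. 1.3. Our uniqueness theorem is an analogue of the stable classification of finite quotients of surface groups by $H_2$, see [3], and is proved by Iwasawa's back-and-forth method [5]. To distinguish groups we use a version of Eklof's stationary set invariant [4]. Towers of generic splitting fields are a method of Merkurjev [8].

# 1 Liftings

All modules are discrete. For a pro-$p$-group $P$ we write $H^i(P)=H^i(P,\mathbb Z/p\mathbb Z)$ and $\operatorname{rank}P=\dim H^1(P)$. In this section

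$$G\text{ is a Demuškin group of infinite rank }\kappa\quad\text{and}\quad V=H^1(G).$$

A character $\chi:G\to(\mathbb Z/p^n\mathbb Z)^\times$ defines a $G$-module $M_n=\mathbb Z/p^n\mathbb Z(\chi)$ with submodules $M_m$ of order $p^m$, and $M_1=\mathbb Z/p\mathbb Z$. We call $\chi$ *admissible* if $H^2(G)\to H^2(G,M_n)$ is injective. Equivalently, $H^1(G,M_n)\to H^1(G,M_n/M_1)$ is surjective. The reductions of an admissible character are admissible.

**Lemma 1.1**

(i) *If $\chi$ is admissible, then $H^2(G,M_m)\to H^2(G,M_n)$ is injective for $m\le n$.*

(ii) *For every $n$ there is at most one admissible character modulo $p^n$.*

**Proof:** (i) Let $\xi$ be in the kernel. Its image in $H^2(G,M_m/M_{m-1})$ dies in $H^2(G,M_n/M_{m-1})$. Since $M_n/M_{m-1}\cong M_{n-m+1}$, this image is zero. Thus $\xi$ comes from $H^2(G,M_{m-1})$, and we conclude by induction on $m$.

(ii) Let $n\ge2$ and let $\chi,\chi'$ be admissible. By induction $\chi'=\chi\cdot(1+p^{n-1}a)$ with $a\in V$. By (i), the connecting homomorphism $V\to H^2(G,M_{n-1})$ of

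$$0\longrightarrow M_{n-1}\longrightarrow M_n\longrightarrow\mathbb Z/p\mathbb Z\longrightarrow0$$

vanishes for both characters. The difference of the two connecting homomorphisms sends $\psi$ to the image of $a\cup\psi$ under the injection $H^2(G)\to H^2(G,M_{n-1})$. Hence $a=0$. □

Let $s=s(G)\le\infty$ be the supremum of the numbers $p^n$ for which an admissible character exists. We obtain an action $\chi:G\to\operatorname{Aut}(I)$ on

$$I=\mathbb Z/s\mathbb Z\quad(s<\infty),\qquad I=\mathbb Q_p/\mathbb Z_p\quad(s=\infty).$$

This is the dualizing module of $G$, cf. [7], [2], where $s=0$ is written for $s=\infty$. We will only use the definition just given.

By lemma 1.1 the maps $\iota:H^2(G)\to H^2(G,I)$ and $H^2(G,pI)\to H^2(G,I)$ are injective. Therefore the kernel of multiplication by $p$ on $H^2(G,I)$ is $\iota H^2(G)$, which has order $p$. So we can choose an injective homomorphism

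$$\operatorname{tr}:H^2(G,I)\longrightarrow\mathbb Q_p/\mathbb Z_p .$$

For a pro-$p$-group $P$ acting on $I$ we consider the $\mathbb F_p$-vector space

$$E(P)=\operatorname{Ext}^1_P(\mathbb Z/p\mathbb Z,I).$$

The extensions which split as abelian groups form a subspace $H^1(P)$. It has codimension at most 1, and equals $E(P)$ if $s=\infty$. An element $\varepsilon\in E(G)$ has a connecting homomorphism $\delta_\varepsilon:V\to H^2(G,I)$, and we get a pairing

$$E(G)\times V\longrightarrow\tfrac1p\mathbb Z/\mathbb Z=\mathbb F_p,\qquad\langle\varepsilon,\psi\rangle=\operatorname{tr}\delta_\varepsilon(\psi).$$

**Lemma 1.2** *If $\langle\varepsilon,V\rangle=0$, then $\varepsilon=0$. Hence every linear form on a finite-dimensional subspace of $E(G)$ is induced by an element of $V$.*

**Proof:** Let $0\to I\to J\to\mathbb Z/p\mathbb Z\to0$ represent $\varepsilon$. Since $\delta_\varepsilon=0$, the map $H^2(G,I)\to H^2(G,J)$ is injective. If the sequence did not split as a sequence of groups, then $s<\infty$ and $J$ would be cyclic of order $ps$. Its character would be admissible, contrary to the definition of $s$. Thus $\varepsilon$ is a class $a\in V$. Now $\delta_\varepsilon(\psi)=\iota(a\cup\psi)$, and so $a=0$. □

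**Definition 1.3** *We call $G$* **saturated** *if every linear form on a subspace of $E(G)$ of dimension less than $\kappa$ is induced by an element of $V$.*

By lemma 1.2, every Demuškin group of rank $\aleph_0$ is saturated. If $s=\infty$, saturation is a condition on the cup-product alone.

From now on, homomorphisms between groups acting on $I$ are understood to respect the actions. Let

$$1\longrightarrow\mathbb Z/p\mathbb Z\longrightarrow P_1\longrightarrow P\longrightarrow1$$

be a central extension of pro-$p$-groups acting on $I$, and let $\varphi:G\twoheadrightarrow P$ be a surjection. Then $\varphi^*:E(P)\to E(G)$ is injective. If $\lambda:G\to P_1$ is a homomorphism lifting $\varphi$, the other liftings are the products $\psi\lambda$ with $\psi\in V$.

**Lemma 1.4** *There is an exact sequence*

$$H^2(P,I)\xrightarrow{\ \mathit{inf}\ }H^2(P_1,I)\xrightarrow{\ e\ }E(P)$$

*such that, for every lifting $\lambda$ of $\varphi$ and all $\psi\in V$ and $\xi\in H^2(P_1,I)$,*

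$$\operatorname{tr}(\psi\lambda)^*\xi=\operatorname{tr}\lambda^*\xi+\langle\varphi^*e(\xi),\psi\rangle .$$

**Proof:** Let $1\to I\to\tilde P\to P_1\to1$ be a group extension with class $\xi$, and let $J\subseteq\tilde P$ be the preimage of $\mathbb Z/p\mathbb Z$. Since $I$ is central in $J$ with cyclic quotient, $J$ is abelian. So it is a module over $\tilde P/J=P$. Let $e(\xi)$ be the class of $0\to I\to J\to\mathbb Z/p\mathbb Z\to0$. This construction respects Baer sums, and $e$ vanishes on inflated classes. If $e(\xi)=0$, then $J=I\times C$ with $C$ normal in $\tilde P$, and $\xi$ is inflated from the extension $\tilde P/C$ of $P$.

Choose continuous maps $u:G\to\tilde P$ and $v:G\to J$ lifting $\lambda$ and $\psi$. Then $f(g,h)=u(g)u(h)u(gh)^{-1}$ represents $\lambda^*\xi$. The corresponding cocycle for the map $vu$ is, in additive notation,

$$f(g,h)+v(g)+g\,v(h)-v(gh).$$

This gives the formula. □

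**Proposition 1.5** *With the notation as above, assume that $\operatorname{rank}P<\kappa$. Let $B$ be a subgroup of $H^2(P_1,I)$ and let $\tau:B\to\mathbb Q_p/\mathbb Z_p$ be a homomorphism such that*

$$\tau(\mathit{inf}\,\xi)=\operatorname{tr}\varphi^*\xi\qquad\text{for all }\xi\in H^2(P,I)\text{ with }\mathit{inf}\,\xi\in B.$$

*Assume that $e(B)$ is finite or that $G$ is saturated. Then $\varphi$ lifts to a surjection $\varphi_1:G\twoheadrightarrow P_1$ with $\operatorname{tr}\varphi_1^*=\tau$ on $B$.*

**Proof:** Let $\eta\in H^2(P)$ be the class of $P_1$. Its image in $H^2(P,I)$ has inflation $0\in B$. Hence $\operatorname{tr}\iota\varphi^*\eta=0$, so $\varphi^*\eta=0$, and $\varphi$ has a lifting $\lambda$.

The homomorphism $\tau-\operatorname{tr}\lambda^*$ vanishes on $B\cap\ker e$ by lemma 1.4. It therefore defines a linear form on

$$W=\varphi^*e(B)\subseteq E(G),\qquad\dim W\le\operatorname{rank}P+1<\kappa .$$

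By lemma 1.2, or by saturation, this form is induced by some $\psi\in V$. Let $W^\perp\subseteq V$ be the annihilator of $W$. By lemma 1.4, all liftings $(\psi+w)\lambda$ with $w\in W^\perp$ induce $\tau$ on $B$.

*Claim*: $W^\perp$ is not contained in $\varphi^*H^1(P)$.

If $W$ is finite, then $\dim W^\perp=\kappa>\operatorname{rank}P$. If $G$ is saturated, choose a subspace $W'$ of $E(G)$ of dimension $\operatorname{rank}P+1$ with $W\cap W'=0$. Then $W^\perp$ maps onto the full dual space of $W'$, whose cardinality exceeds that of $H^1(P)$. This proves the claim.

A lifting which is not surjective is the composite of $\varphi$ with a splitting $P\to P_1$. Two such liftings differ by an element of $\varphi^*H^1(P)$. So, for $w\in W^\perp\setminus\varphi^*H^1(P)$, one of $\psi\lambda$ and $(\psi+w)\lambda$ is surjective. □

# 2 Classification

Besides $s(G)$ we attach to $G$ the invariants

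$$\Gamma=\Gamma(G)=\chi(G)\subseteq\operatorname{Aut}(I),\qquad N(G)=\ker\big(\chi^*:H^2(\Gamma,I)\to H^2(G,I)\big).$$

If $\Gamma$ is torsion-free, then it is trivial or isomorphic to $\mathbb Z_p$, and so $N(G)=0$.

**Theorem 2.1** *Let $G$ and $G'$ be saturated Demuškin groups of the same infinite rank $\kappa$, for example two arbitrary Demuškin groups of rank $\aleph_0$. Then $G\cong G'$ if and only if*

$$s(G)=s(G'),\qquad\Gamma(G)=\Gamma(G'),\qquad N(G)=N(G').$$

**Proof:** The conditions are necessary by lemma 1.1(ii). Assume that they hold. The maps $\operatorname{tr}\chi^*$ and $\operatorname{tr}'\chi'^*$ give two embeddings of $H^2(\Gamma,I)/N(G)$ into $\mathbb Q_p/\mathbb Z_p$. After multiplying $\operatorname{tr}'$ by a unit, we may assume that they are equal.

Let $P$ be a pro-$p$-group acting on $I$. We call two surjections $\varphi:G\twoheadrightarrow P$ and $\varphi':G'\twoheadrightarrow P$ *matched* if

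$$\operatorname{tr}\varphi^*=\operatorname{tr}'\varphi'^*\quad\text{on }H^2(P,I).$$

Thus $(\chi,\chi')$ is a matched pair onto $\Gamma$.

Let $(\varphi,\varphi')$ be matched, with $\operatorname{rank}P<\kappa$. Let $H$ be a closed normal subgroup of $G$ of index $p$ in $\ker\varphi$, and let $\varphi_1$ be the projection onto $P_1=G/H$. We apply proposition 1.5 to $G'$, with

$$B=H^2(P_1,I),\qquad\tau=\operatorname{tr}\varphi_1^*.$$

It gives a lifting $\varphi_1'$ of $\varphi'$ such that $(\varphi_1,\varphi_1')$ is matched. The same holds with $G$ and $G'$ interchanged. Hence, given open normal subgroups $U$ of $G$ and $U'$ of $G'$, finitely many such steps refine $(\varphi,\varphi')$ to a matched pair whose kernels are contained in $U$ and $U'$. Each step raises the rank of $P$ by at most 1.

Both groups have $\kappa$ open normal subgroups, say $U_\alpha$ and $U'_\alpha$, $\alpha<\kappa$. Starting with $P^{(0)}=\Gamma$, we construct compatible matched pairs onto groups $P^{(\alpha)}$, $\alpha\le\kappa$. In passing from $\alpha$ to $\alpha+1$ we treat $U_\alpha$ and $U'_\alpha$. At limit ordinals we take the projective limit. The limit maps are surjective by compactness, and they are matched since cohomology turns this limit into a direct limit.

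The rank of $P^{(\alpha)}$ is finite for finite $\alpha$ and at most $|\alpha|$ otherwise. So it is less than $\kappa$ for $\alpha<\kappa$, and the construction can be continued. For $\alpha=\kappa$ both surjections have trivial kernel. □

We recall how the invariants are read off from a presentation. Free pro-$p$-groups are taken on a basis converging to 1, and $[g,h]=ghg^{-1}h^{-1}$. An infinite product of elements converging to 1 is formed with respect to some total order of the index set. Let $G=F/(r)$, where $F$ is free and $r\ne1$ lies in its Frattini subgroup. Transgression and evaluation at $r$ identify $H^2(G)$ with $\mathbb F_p$.

Let $A$ be a finite $\mathbb F_p[G]$-module with dual $A^*$, and let $\bar G$ be the image of $G$ in $\operatorname{Aut}(A)$. It acts on the group $\mathcal H=A\times A^*\times\mathbb F_p$ with multiplication

$$(v,w,z)(v',w',z')=(v+v',\,w+w',\,z+z'+w'(v)).$$

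Two cocycles $c\in Z^1(G,A)$ and $d\in Z^1(G,A^*)$ define a homomorphism

$$\rho:F\longrightarrow\mathcal H\rtimes\bar G,\qquad g\longmapsto\big((c(g),d(g),z(g)),\bar g\big),$$

where $z$ vanishes on the basis. On $F$ the cocycle $c\cup d$ is the coboundary of $-z$. Therefore, up to a fixed sign, the class of $c\cup d$ is

$$(c,d):=\rho(r)\in\mathbb F_p. \tag{1}$$

Further, let $\chi:G\to\mathbb Z_p^\times$ be a character such that every cocycle $F\to\mathbb Z/p^m\mathbb Z(\chi)$, $m\ge1$, vanishes on $r$. Then cocycles of $G$ can be lifted by lifting their values on the basis. Thus $\chi$ is admissible modulo every $p^m$, and $s(G)=\infty$.

**Corollary 2.2** *Up to isomorphism there is exactly one pro-$2$ Demuškin group of rank $\aleph_0$ with $t(G)=0$. It is*

$$\langle\,x_1,x_2,\ldots\mid x_1^2x_2^2x_3^2\cdots\rangle .$$

*In particular, the group defined by Labute's relation does not depend on the exponents $b_{ij}$.*

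**Proof:** A character modulo 4 has the form $1+2v$ with $v\in V$, and its connecting homomorphism is $\psi\mapsto\psi\cup\psi+v\cup\psi$. Thus $t(G)=0$ means that $s(G)=2$. Then $\Gamma=1$ and $N(G)=0$, and uniqueness follows from theorem 2.1.

By (1), the displayed group has the cup-product $(c,d)=\sum c(x_i)d(x_i)$, which is non-degenerate. We have $(c,c)=1$ for every element $c$ of the dual basis, whereas a fixed $v$ is orthogonal to almost all of them. So $t(G)=0$. The same argument applies to Labute's relation, since the factors with even exponents $b_{ij}$ do not contribute to (1). □

**Remark:** Let $(m_{\alpha\beta})_{\alpha,\beta<\kappa}$ be the matrix of a non-degenerate alternating form over $\mathbb F_p$, with entries lifted to $\mathbb Z$. The relation $\prod_{\alpha<\beta}[x_\alpha,x_\beta]^{m_{\alpha\beta}}$ defines a Demuškin group with this cup-product and with $s=\infty$, cf. [2]. If $\kappa^{<\kappa}=\kappa$, one can choose the form by transfinite induction so that the group is saturated.

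Now we show that saturation cannot be omitted. Let $\kappa$ be uncountable, let $n\ge1$, and let $q$ be $0$ or a power of $p$ greater than 2. Let $F$ be free on $x,y,a_\alpha,b_\alpha$ $(\alpha<\kappa)$, and put

$$w_\beta=[y,[y,\ldots[y,a_\beta]\ldots]]\qquad(n\text{ times }y).$$

For a subset $R$ of $\kappa\times\kappa$ we define $G_R=F/(r_R)$ by

$$r_R=x^q[x,y]\cdot\prod_{\alpha<\kappa}[a_\alpha,b_\alpha]\cdot\prod_{(\alpha,\beta)\in R}[a_\alpha,w_\beta].$$

We write $C^nG$ for the $n$-th term of the descending central series of $G$.

**Theorem 2.3** *Every $G_R$ is a Demuškin group of rank $\kappa$ whose cup-product is an orthogonal sum of hyperbolic planes, and*

$$s(G_R)=\infty,\quad\Gamma(G_R)=1+q\mathbb Z_p,\quad N(G_R)=0,\quad G_R/C^nG_R\cong G_\emptyset/C^nG_\emptyset .$$

*Furthermore, the following holds:*

(i) *There is a set $R$ with $G_R\not\cong G_\emptyset$.*

(ii) *If $\kappa$ is regular, the groups $G_R$ fall into $2^\kappa$ isomorphism classes.*

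**Proof:** The cup-product is given by (1) with $A=\mathbb F_p$. Let $\chi(y)=1+q$ and let $\chi$ be trivial on the other basis elements. A cocycle $c:F\to\mathbb Z/p^m\mathbb Z(\chi)$ is a homomorphism on $\ker\chi$, and so

$$c(r_R)=(q+1-\chi(y))\,c(x)=0.$$

This gives $s$, $\Gamma$ and $N$. Finally, $r_R\equiv r_\emptyset \bmod C^{n+2}F$.

For (i) and (ii) we use the module $A_0=\mathbb F_p[T]/(T^{n+1})$, on which $y$ acts as $1+T$ and the other basis elements act trivially. We fix

$$v_0\in A_0,\quad w_0\in A_0^*\qquad\text{with}\qquad\big((y-1)^nw_0\big)(v_0)=1.$$

A cocycle $c$ of $F$ with values in $A_0$ or $A_0^*$ is given by arbitrary values on the basis, almost all zero. It descends to $G_R$ if and only if $(y-1)c(x)=0$, and it satisfies $c(w_\beta)=(y-1)^nc(a_\beta)$. For $g=a_\alpha$ or $b_\alpha$, let $g^*v$ be the cocycle with value $v$ at $g$ and $0$ at the other basis elements.

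If $g,h\in F$ act trivially on $A_0$, then $\rho([g,h])$ is the central element

$$\{g,h\}=d(h)(c(g))-d(g)(c(h)).$$

Hence

$$(c,d)=\rho(x^q[x,y])+\sum_\alpha\{a_\alpha,b_\alpha\}+\sum_{(\alpha,\beta)\in R}\{a_\alpha,w_\beta\}. \tag{2}$$

The first term is zero if $c$ or $d$ vanishes on both $x$ and $y$.

(i) The group $G_\emptyset$ has the following property: for every finite $\mathbb F_p[G_\emptyset]$-module $A$ and every countable set $Y\subseteq Z^1(G_\emptyset,A^*)$, the cocycles $c\in Z^1(G_\emptyset,A)$ induce only countably many functions $(c,-)$ on $Y$.

Indeed, outside a countable set $J$ of indices $\alpha$, the elements $a_\alpha,b_\alpha$ act trivially on $A$ and are annihilated by all $d\in Y$. Their images under $\rho$ then lie in the abelian group $A\times0\times\mathbb F_p$. So the function $(c,-)$ on $Y$ depends only on the values of $c$ at $x$, $y$ and $a_\alpha,b_\alpha$, $\alpha\in J$. Almost all of these are zero, which leaves countably many possibilities.

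Now choose distinct subsets $L_\alpha$ of $\omega$ for $\omega\le\alpha<\omega_1$, and let $R=\{(\alpha,\beta):\beta\in L_\alpha\}$. For such $\alpha$ and for $\beta<\omega$, formula (2) shows that $(a_\alpha^*v_0,a_\beta^*w_0)$ is $1$ if $\beta\in L_\alpha$ and $0$ otherwise. Thus $G_R$ does not have the property above.

(ii) Let $G$ be a Demuškin group of rank $\kappa$ and let $A$ be a finite $\mathbb F_p[G]$-module. Write $Z^1(G,A)$ and $Z^1(G,A^*)$ as unions of continuous increasing chains $(Z_\delta)_{\delta<\kappa}$ and $(Z'_\delta)_{\delta<\kappa}$ of subspaces of dimension less than $\kappa$. Let $\Sigma(A)$ be the set of all $\delta$ such that some $c\in Z^1(G,A)$ induces a linear form on $Z'_\delta$ which is not induced by an element of $Z_\delta$. Since $\kappa$ is regular, any two choices of the chains agree on a closed unbounded set. So $\Sigma(A)$ is well-defined modulo non-stationary sets.

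Let $S\subseteq\kappa$ be a set of ordinals of cofinality $\omega$. For $\alpha\in S$ choose a cofinal subset $L_\alpha\subseteq\alpha$ of order type $\omega$ consisting of successor ordinals. Put $L_\alpha=\emptyset$ for $\alpha\notin S$, and let $R=\{(\alpha,\beta):\beta\in L_\alpha\}$. For $G_R$ and $A_0$, let $Z_\delta$ and $Z'_\delta$ consist of the cocycles vanishing on all $a_\alpha,b_\alpha$ with $\alpha\ge\delta$.

*Claim*: $\Sigma(A_0)=S$.

For $\alpha\ge\delta$ and $d\in Z'_\delta$, formula (2) gives

$$(b_\alpha^*v,d)=0,\qquad(a_\alpha^*v,d)=\sum_{\beta\in L_\alpha\cap\delta}\big((y-1)^nd(a_\beta)\big)(v).$$

If $\delta\notin S$, then $L_\alpha\cap\delta$ is finite. Since $(b_\beta^*v',d)=-d(a_\beta)(v')$, each summand is induced by an element of $Z_\delta$. Hence $\delta\notin\Sigma(A_0)$.

If $\delta\in S$, then $(a_\delta^*v_0,a_\beta^*w_0)=1$ for all $\beta\in L_\delta$. But an element $c\in Z_\delta$ lies in $Z_\gamma$ for some $\gamma<\delta$. For $\beta\in L_\delta$ with $\beta>\gamma$ we have $\beta\notin S$, and (2) gives $(c,a_\beta^*w_0)=0$. Hence $\delta\in\Sigma(A_0)$, and the claim is proved.

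The ordinals of cofinality $\omega$ below $\kappa$ can be divided into $\kappa$ disjoint stationary sets, see [6] thm. 8.10. Taking unions, we find $2^\kappa$ sets $S$ which are pairwise different modulo non-stationary sets. A group of rank $\kappa$ has at most $\kappa$ finite modules up to isomorphism. So at most $\kappa$ of these sets lead to one and the same group, and (ii) follows. □

# 3 Galois Groups

In this section $G$ is a Demuškin group of uncountable rank with $s(G)=\infty$. We identify $I$ with the group $\mu$ of all roots of unity of $p$-power order. All fields which we construct lie in a fixed large algebraically closed field of characteristic 0 and contain $\mu_p$. Thus $G_K(p)$ acts on $I$.

Let $\Pi$ be a pro-$p$-group acting on $I$ and let $P$ be a quotient through which the action factors. We put

$$D(P)=\ker\big(H^2(P,I)\to H^2(\Pi,I)\big).$$

**Proposition 3.1** *Let $\Pi$ be of at most countable rank, let $P_0$ be a quotient as above, and let $\varphi_0:G\twoheadrightarrow P_0$ be a surjection with $\varphi_0^*D(P_0)=0$. Assume one of the following:*

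(i) *$P_0$ is finitely generated.*

(ii) *$D(P)$ is finite for every intermediate quotient $\Pi\twoheadrightarrow P\twoheadrightarrow P_0$ such that $P\to P_0$ has finite kernel.*

*Then $\varphi_0$ lifts to a surjection $G\twoheadrightarrow\Pi$.*

**Proof:** Write $\Pi$ as the limit of a finite or infinite sequence of central extensions $P_{i+1}\to P_i$ with kernel $\mathbb Z/p\mathbb Z$. Suppose that $\varphi_i:G\twoheadrightarrow P_i$ satisfies $\varphi_i^*D(P_i)=0$. The preimage of $B=D(P_{i+1})$ in $H^2(P_i,I)$ is $D(P_i)$. Moreover $e(B)$ is finite, since $E(P_i)$ is finite in case (i) and $B$ is finite in case (ii). Proposition 1.5 with $\tau=0$ gives a surjective lifting $\varphi_{i+1}$ with $\varphi_{i+1}^*D(P_{i+1})=0$. Now pass to the limit. □

Let $X$ be a Severi–Brauer variety over $K$. Put $K'=K(X)$, $\Omega=K(p)$ and

$$\Pi=G_{K'}(p),\qquad P_0=G(\Omega K'|K')=G_K(p).$$

Although $P_0$ may have infinite rank, each step of the lifting imposes only finitely many conditions:

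**Lemma 3.2** *Let $M|K'$ be a Galois $p$-extension which is finite over $\Omega K'$, and let $P=G(M|K')$. Then $D(P)$ is finite. If $K'=K(u)$ is a rational function field and $M=\Omega(\sqrt[p]{u})$, then $D(P)=0$.*

**Proof:** By Hilbert's theorem 90, $H^2(P,M^\times)$ injects into $H^2(\Pi,K'(p)^\times)$. So $D(P)$ lies in the kernel of $H^2(P,\mu)\to H^2(P,M^\times)$, which is a quotient of $H^1(P,M^\times/\mu)$. The group $\Omega^\times/\mu$ is uniquely $p$-divisible, and therefore

$$H^1(P,M^\times/\mu)\cong H^1(P,M^\times/\Omega^\times).$$

The algebraic closure of $\Omega$ in $M$ is a Galois $p$-extension of $\Omega$, hence equal to $\Omega$. Let $\pi:Y\to X_\Omega$ be the normalization of $X_\Omega$ in $M$. Then $Y$ is normal, projective and geometrically integral, and we have an exact sequence of $P$-modules

$$0\longrightarrow M^\times/\Omega^\times\longrightarrow\operatorname{Div}(Y)\longrightarrow\operatorname{Cl}(Y)\longrightarrow0 .$$

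The group $\operatorname{Div}(Y)$ of Weil divisors is a permutation module, so its $H^1$ vanishes. Hence

$$H^1(P,M^\times/\Omega^\times)=\operatorname{coker}\big(\operatorname{Div}(Y)^P\to\operatorname{Cl}(Y)^P\big). \tag{3}$$

This is a torsion group, so it suffices to show that $\operatorname{Cl}(Y)^P$ is finitely generated.

Let $m=[M:\Omega K']$. For $z\in\operatorname{Cl}(Y)^P$ the class $mz=\pi^*\pi_*z$ lies in the cyclic group $\pi^*\operatorname{Pic}(X_\Omega)$. It remains to consider the kernel of $m$ on $\operatorname{Cl}(Y)=\operatorname{Pic}(Y^0)$, where $Y^0$ is the smooth locus. This kernel is a quotient of the étale cohomology group $H^1(Y^0,\mu_m)$. Since $H^1(\Omega,\mu_m)=0$, the latter injects into the finite group $H^1(Y^0_{\bar\Omega},\mu_m)$. This proves the first assertion.

In the second case $Y$ is a projective line, and $\operatorname{Cl}(Y)$ is generated by the $P$-invariant point $\sqrt[p]u=0$. So (3) vanishes. □

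For the realization of Demuškin groups we obtain the following

**Theorem 3.3** *Let $p$ be any prime number and let $G$ be a Demuškin group of rank $\aleph_1$. Then the following assertions are equivalent:*

(i) *$G\cong G_K(p)$ for a field $K$ containing a primitive $p$-th root of unity.*

(ii) *$s(G)=\infty$.*

*The field $K$ can be chosen of characteristic $0$.*

**Proof:** If (i) holds, the maps $H^1(G,\mu_{p^m})\to H^1(G,\mu_{p^{m-1}})$ are surjective by Kummer theory. So the cyclotomic character is admissible modulo every $p^m$, and (ii) follows.

Assume (ii). By a *pair* $(K,\varphi)$ we mean a countable field $K$ together with a surjection $\varphi:G\twoheadrightarrow G_K(p)$ respecting the actions on $I$. A pair $(K',\varphi')$ *extends* it if $K\subseteq K'$ and $\varphi'$ lifts $\varphi$.

*Claim 1*: There exists a pair.

Let $K_0$ be the fixed field of $\Gamma\subseteq\mathbb Z_p^\times$ in $\mathbb Q(\mu)$. It contains $\mu_p$, and $\Gamma$ is a quotient of $\Pi=G_{K_0}(p)$. By proposition 3.1(i) it suffices to show that $D(\Gamma)=0$. If $\Gamma$ is torsion-free, then $H^2(\Gamma,I)=0$.

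Otherwise $p=2$ and $\Gamma=\{\pm1\}\times U$ with $U\subseteq1+4\mathbb Z_2$. Since $I$ is divisible, $H^i(U,I)=0$ for $i\ge1$. Hence

$$H^2(\Gamma,I)=H^2(\{\pm1\},I^U)=\mu_2,$$

and this group restricts isomorphically to $H^2(\{\pm1\},I)=\mu_2$. The subgroup $\{\pm1\}$ lifts to $\Pi$ by complex conjugation. Thus $D(\Gamma)=0$.

*Claim 2*: Given a pair $(K,\varphi)$ and $a\in H^1(G)$, there is an extension $(K',\varphi')$ such that $a$ lies in the image of $\varphi'^*$.

We may assume that $a\notin\varphi^*H^1(G_K(p))$. Let $K'=K(u)$ be the rational function field. Then

$$(\varphi,a):G\longrightarrow G_K(p)\times\mathbb Z/p\mathbb Z=G\big(K(p)(\sqrt[p]u)\,|\,K'\big)$$

is surjective. By lemma 3.2 and proposition 3.1(ii) it lifts to a surjection onto $G_{K'}(p)$.

*Claim 3*: Given a pair $(K,\varphi)$ and $\xi\in H^2(G_K(p))$ with $\varphi^*\xi=0$, there is an extension $(K',\varphi')$ such that $\xi$ dies in $H^2(G_{K'}(p))$.

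For every field $L$ under consideration, Kummer theory gives injections

$$H^2(G_L(p))\hookrightarrow H^2(G_L(p),\mu)\hookrightarrow\operatorname{Br}(L).$$

Let $X$ be a Severi–Brauer variety over $K$ with class $\xi$, and let $K'=K(X)$. By Amitsur's theorem [1], the kernel of $\operatorname{Br}(K)\to\operatorname{Br}(K')$ is generated by $\xi$. Thus $\xi$ dies in $H^2(G_{K'}(p))$, and $D(G_K(p))$ is generated by the image of $\xi$. In particular, it is annihilated by $\varphi^*$. By lemma 3.2 and proposition 3.1(ii), $\varphi$ lifts to a surjection onto $G_{K'}(p)$.

Now we construct an increasing chain of pairs $(K_\alpha,\varphi_\alpha)$, $\alpha<\omega_1$, starting with claim 1. At a limit ordinal we take the union of the fields. Its maximal pro-$p$ Galois group is the projective limit of the preceding ones, so we again obtain a pair.

Let $a_\alpha$, $\alpha<\omega_1$, be an enumeration of $H^1(G)$. To pass from $\alpha$ to $\alpha+1$, we first apply claim 2 to $a_\alpha$. Then we apply claim 3 successively to the countably many elements of the kernel of $\varphi_\alpha^*$ on $H^2(G_{K_\alpha}(p))$, and take the union.

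For $K=\bigcup_{\alpha<\omega_1}K_\alpha$ we get a surjection

$$\varphi:G\twoheadrightarrow G_K(p)=\varprojlim G_{K_\alpha}(p).$$

By construction, $\varphi^*$ is bijective on $H^1$ and injective on $H^2$. The five term exact sequence gives $H^1(\ker\varphi)^G=0$, and so $\ker\varphi=1$. □

Combining this with theorem 2.3 and the remark after corollary 2.2, we obtain

**Corollary 3.4**

(i) *Every non-degenerate alternating form of dimension $\aleph_1$ over $\mathbb F_p$ is the cup-product of $G_K(p)$ for some field $K$ of characteristic $0$ containing $\mu_p$.*

(ii) *For every $n$ there are $2^{\aleph_1}$ such fields whose groups $G_K(p)$ are pairwise non-isomorphic Demuškin groups, although they have isomorphic cup-products, the same image under the cyclotomic character and isomorphic quotients $G_K(p)/C^nG_K(p)$.*
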